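# Reflection Positivity and Violation of the Thermodynamic Uncertainty Relation at Any Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discrete heat engine whose barriers are gated by an equilibrium oscillator can violate the long-time thermodynamic uncertainty relation (TUR). Known engines of this kind need regular zero crossings and hence sufficiently weak damping. We show that a much weaker property suffices: failure of reflection positivity. For every time-reversible control with finite memory that is not reflection positive, we construct a finite-state engine that violates the TUR. It has finite rates and works at any prescribed bath temperatures and any efficiency below Carnot. For Gaussian controls the criterion is exact: all gated engines obey the TUR if and only if the autocorrelation function is completely monotone. An analogous equivalence holds for renewal controls. No coordinate with a velocity is reflection positive. The harmonic oscillator therefore permits a violation at every damping, and we prove that the gap below the TUR bound stays open as the damping diverges.

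## I. Introduction

A microscopic heat engine delivers a fluctuating power, and steadying that power usually costs entropy. For Markov jump processes and overdamped diffusions, the thermodynamic uncertainty relation (TUR) [1,2] quantifies the cost. With $k_{\rm B}=1$, its long-time form is

$$
\mathcal T=\lim_{t\to\infty}\frac{\mathrm{Var}[J(t)]}{\langle J(t)\rangle^2}\,\frac{\sigma t}{2}\ge1, \tag{1}
$$

where $J(t)$ is a stationary current averaged over a time $t$ and $\sigma$ is the entropy production rate. For the power $P$ of an engine with efficiency $\eta$ between temperatures $T_h>T_c$, it becomes [3]

$$
\mathcal T=\lim_{t\to\infty}\frac{t\,\mathrm{Var}[P(t)]}{\langle P(t)\rangle}\,\frac{\eta_{\rm C}-\eta}{2T_c\,\eta}\ge1,\qquad \eta_{\rm C}=1-\frac{T_c}{T_h}. \tag{2}
$$

Inertia can break these bounds. Pietzonka [4] showed this with an escapement, in which an equilibrium oscillator opens and closes the barriers of a biased counter. Violations have since been found in an electronic clock [5], an underdamped heat engine [6], and weakly nonlinear self-sustained oscillators [7]. They also occur for velocity-resolved currents of a driven particle [8], and quantum coherence provides a further route [9].

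Cital and Holubec [10] turned the escapement into a minimal heat engine. They solved it under time-scale separation and optimized it for $T_h\to\infty$, obtaining

$$
\mathcal T^\star=\frac{\Delta}{\sinh\Delta}+x\,\Delta\tanh\frac{\Delta}{2}. \tag{3}
$$

Here $\Delta$ is the affinity per step and $x$ is the Fano factor of the oscillator's zero crossings, defined as their diffusion coefficient divided by their rate. The minimum over $\Delta$ tends to zero with $x$. A violation requires $x<1/3$, however, which means a reduced damping $\gamma\lesssim0.981$ [4]. Reference [10] closes by asking whether a general principle lies behind such violations, at least within a given class of dynamics.

In this paper we answer that question for engines gated by an equilibrium signal, and we remove the damping threshold. The relevant property is reflection positivity, a notion introduced by Osterwalder and Schrader in Euclidean field theory [11]. Every control that lacks it permits a violation. For Gaussian and renewal controls the converse also holds. The inertial coordinate stays in equilibrium throughout, only its position is read, and the observable is the engine's work. We take the barrier gating from Refs. [4,12] and the two-temperature ladder from Ref. [10]. The new element is a register that makes the current fluctuations measure the reflection form of the control.

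Section II defines the controls and the engine. Section III computes the current statistics without time-scale separation. Section IV proves the criterion and applies it to inertial controls, and Sec. V discusses its limits.

## II. Model

### A. Control subsystem

A *control* is a stationary process $S(t)\in\mathbb R^d$ whose paths are right-continuous with left limits. It is therefore continuous in probability. It produces no entropy and is unaffected by the engine.

We make two assumptions. First, $S(-t)$ has the same finite-dimensional distributions as $S(t)$. Second, the control has finite memory: for some bounded integrable function $\alpha\ge0$,

$$
|\mathrm{Cov}(f,f')|\le(1+\ell)\,\alpha(u) \tag{4}
$$

whenever $|f|,|f'|\le1$ depend on $S$ only within two intervals of length at most $\ell$ separated by a time $u$. Strong mixing with an integrable coefficient implies Eq. (4).

The main example is the oscillator of Refs. [4,10],

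$$
\ddot S=-S-\gamma\dot S+\sqrt{2\gamma}\,\xi(t), \tag{5}
$$

with unit white noise $\xi$. The pair $(S,\dot S)$ is a Gaussian Markov process with unit covariance. For any such process with drift matrix $\mathsf A$, the Hermite expansion of the transition operator $P_u$ gives [13]

$$
\|P_u\psi-\langle\psi\rangle\|\le\|e^{\mathsf Au}\|\,\|\psi-\langle\psi\rangle\| \tag{6}
$$

in the stationary $L^2$ norm. Hence Eq. (4) holds with an exponentially decaying $\alpha$, locally uniformly in $\gamma>0$.

Let $\Phi$ be a real square-integrable functional of the future $\{S(s)\}_{s\ge0}$. Its *reflection form* correlates it with the same functional evaluated on the mirrored past:

$$
\mathcal R[\Phi]=\big\langle\,\Phi[S(-\,\cdot)]\;\Phi[S(\cdot)]\,\big\rangle. \tag{7}
$$

The control is *reflection positive* if $\mathcal R[\Phi]\ge0$ for all $\Phi$. Any function of a Markov chain in detailed balance has this property. Given the present state of the chain, its future and its mirrored past are independent and equally distributed, so $\mathcal R$ is the mean of a square.

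### B. Discrete subsystem

A *gated engine* is a jump process on finitely many states, which may form the unit cell of a periodic landscape. Each directed channel $e$, with reverse $\bar e$, has the rate

$$
k_e(S)\,e^{A_e/2},\qquad k_{\bar e}=k_e,\quad A_{\bar e}=-A_e. \tag{8}
$$

The affinities $A_e$ do not depend on $S$, so the control moves only barriers. As in Refs. [4,10], this gating is taken to cost no work.

The prefactors $k_e$ are bounded, and their discontinuities have zero stationary probability. We also require that, along the edges of some graph connecting all states, the total transition rates are bounded below independently of $S$. The engine then forgets its initial state exponentially fast, uniformly in the control path. The engine of Ref. [10] belongs to this class.

Our engine consists of a ladder position $I\in\mathbb Z$ and a register $y=(m,\varphi)$. The label $m$ takes $L$ values, one of which, $m=0$, is called the hub. The dial $\varphi$ takes $M\ge3$ equally spaced angles, with spacing $h=2\pi/M$. There are three kinds of transitions.

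1. *Ladder steps.* The position changes by $\pm1$ at rates $h^{-2}e^{\pm h/2}$. If $m=0$, the same step turns the dial by $\pm h$.
2. *Label jumps.* The label changes from $m$ to $m'$ at a symmetric rate $w_{mm'}(S)=w_{m'm}(S)$. Only these rates depend on the control.
3. *Resets.* At rate $r$, the register is redrawn from the distribution

$$
\pi_\varepsilon(y)\propto e^{\varepsilon\beta(y)},\qquad \beta(m,\varphi)=b_m\cos\varphi,\qquad b_0=0. \tag{9}
$$

The respective affinities are $\pm h$, $0$, and $\varepsilon\,\Delta\beta$, where $\Delta\beta$ is the change of $\beta$ in the jump. Every transition, including a reset, has a reverse. Only the parity of $I$ needs to be kept as a state variable.

### C. Thermodynamics

Fix $T_h>T_c$ and $0<\eta<\eta_{\rm C}$, and define $q$ by

$$
\frac1q=\frac{1-\eta}{T_c}-\frac1{T_h}=\frac{\eta_{\rm C}-\eta}{T_c}. \tag{10}
$$

We now realize the above affinities with each transition coupled to a single bath. As in Ref. [10], degeneracies are treated as real statistical weights.

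The odd ladder levels have degeneracy $G$. A forward step into an odd level absorbs $E+F$ from the hot bath, and a forward step out of it releases $E-F$ to the cold bath. Each forward step lifts the load by $F$. We choose

$$
E+F=2qh,\qquad F=\eta qh,\qquad \ln G=h+\frac{E+F}{T_h}. \tag{11}
$$

The two affinities, $\ln G-(E+F)/T_h$ and $(E-F)/T_c-\ln G$, then both equal $h$.

The register state $y$ has energy $U(y)=-q\varepsilon\beta(y)$ and degeneracy proportional to $e^{U(y)/T_h}$. Since $U=0$ in the hub, turning the dial does not change $U$. Label jumps are driven by the hot bath and do no work, so their affinity vanishes. Resets are driven by the cold bath and lift the load by $-\eta\,\Delta U$. Their affinity is

$$
-\frac{(1-\eta)\Delta U}{T_c}+\frac{\Delta U}{T_h}=\varepsilon\,\Delta\beta,
$$

as required.

Let $\Sigma(t)$ be the sum of the affinities of all jumps in $[0,t]$. Every jump delivers work equal to $\eta q$ times its affinity, so the total work is $\eta q\Sigma$. The changes of $U$ in label jumps and in resets cancel up to a bounded term. The heat drawn from the hot bath is therefore $q\Sigma+O(1)$, and the efficiency is $\eta$. Equation (2) reduces to

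$$
\mathcal T=\frac D\sigma,\qquad \sigma=\lim_{t\to\infty}\frac{\langle\Sigma(t)\rangle}{t},\qquad D=\lim_{t\to\infty}\frac{\mathrm{Var}\,\Sigma(t)}{2t}. \tag{12}
$$

This ratio is independent of the chosen $T_h$, $T_c$, and $\eta$.

The choice (11) also extends Eq. (3). Applied to the engine of Ref. [10] with $h$ replaced by $\Delta$, it gives both strokes the forward probability $1/(1+e^{-\Delta})$. The formulas of that paper then yield Eq. (3) at any $T_h>T_c$ and any $0<\eta<\eta_{\rm C}$, without the limit $T_h\to\infty$.

## III. Analytical solution

### A. Exact current statistics

The ladder position is a biased random walk independent of the control. The contribution $hI$ to $\Sigma$ has drift and diffusion coefficient

$$
\sigma_0=\frac2h\sinh\frac h2,\qquad D_0=\cosh\frac h2. \tag{13}
$$

Both tend to $1$ as $M\to\infty$, so the bare ladder saturates the TUR in this limit. The sign of the register's contribution then decides whether the TUR holds.

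The Poisson reset times $t_k$ cut the trajectory into excursions of duration $\tau_k=t_{k+1}-t_k$. Let $X_k$ be the value of $\beta$ at the start of excursion $k$ minus its value at the end. Let $Y_k$ be the increment of $hI(t)-\sigma_0t$ over that excursion. Then

$$
\Sigma(t)=h[I(t)-I(0)]+\varepsilon\sum_{0\le t_k\le t}X_k+O(1). \tag{14}
$$

Given the control and the reset times, the pairs $(X_k,Y_k)$ are independent and $Y_k$ has mean zero. Denote the conditional mean of $X_k$ by $\bar X_k$. It depends on the control only within excursion $k$. The law of total variance gives

$$
\sigma=\sigma_0+\varepsilon r\langle X\rangle_\varepsilon, \tag{15}
$$

$$
D=D_0+\varepsilon r\langle XY\rangle_\varepsilon+\frac{\varepsilon^2}{2}\Big[r\langle X^2\rangle_\varepsilon-r\langle\bar X^2\rangle_\varepsilon+V\Big]. \tag{16}
$$

Here $\langle\cdot\rangle_\varepsilon$ averages over one excursion that starts from $\pi_\varepsilon$, has an independent exponential duration $\tau$ of rate $r$, and sees the stationary control. The last term is $V=\lim_{t\to\infty}t^{-1}\mathrm{Var}\sum_{0\le t_k\le t}\bar X_k$.

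To bound $V$, suppose $|\bar X_k|\le B$ and condition on the reset times. Terms with $|k-l|\le1$ have covariance at most $B^2$. For $l\ge k+2$, Eq. (4) bounds the covariance by

$$
B^2(1+\tau_k+\tau_l)\,\alpha(t_l-t_{k+1}).
$$

Averaging over the Poisson times bounds the conditional variance per unit time by $rB^2[3+2(r+2)\int_0^\infty\alpha]$. The corresponding limit exists by dominated convergence.

The conditional mean is a renewal–reward sum with rewards $|R(\tau_k)|\le B$. Its variance per unit time tends to $r\langle(R-r\tau\langle R\rangle)^2\rangle\le5rB^2$. Altogether,

$$
0\le V\le rB^2\Big[8+2(r+2)\int_0^\infty\alpha(u)\,du\Big]. \tag{17}
$$

### B. Weak reset bias

We now expand in $\varepsilon$. The remainder constants in this subsection depend only on $r$, $\max_m|b_m|$, and $\int\alpha$. In particular, they are uniform in $M$.

The distribution $\pi_0$ is uniform, and $\pi_\varepsilon=\pi_0[1+\varepsilon\beta+O(\varepsilon^2)]$. Between resets, $\pi_0$ is preserved for every control path, because the label rates are symmetric and the dial dynamics is rotation invariant.

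Write $X=\beta_0-\beta_\tau$, where the subscripts denote the two ends of the excursion. Under $\pi_0$, the variables $\beta_0$ and $\beta_\tau$ have the same distribution, even conditionally on the control and on $\tau$. The conditional mean of $X$ thus vanishes, and that of $\beta_0X$ equals that of $X^2/2$. It follows that $B=O(\varepsilon)$ and

$$
\langle X\rangle_\varepsilon=\frac\varepsilon2\langle X^2\rangle_0+O(\varepsilon^2),\qquad \langle X^2\rangle_\varepsilon=\langle X^2\rangle_0+O(\varepsilon). \tag{18}
$$

For the mixed term, $\langle\beta_0Y\rangle_\varepsilon=0$ because $Y$ is centered and independent of the initial state. Also $\langle\beta_\tau Y\rangle_0=0$, as follows by averaging over the uniform initial angle. Since $\langle Y^2\rangle=2D_0/r$ is bounded uniformly in $M$,

$$
\langle XY\rangle_\varepsilon=-\varepsilon\langle\beta_0\beta_\tau Y\rangle_0+O(\varepsilon^2). \tag{19}
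$$

The terms $\langle X^2\rangle_0$ cancel between Eqs. (15) and (16). Using Eq. (17), we obtain $\sigma=\sigma_0+O(\varepsilon^2)$ and

$$
D-\sigma=D_0-\sigma_0-\varepsilon^2r\langle\beta_0\beta_\tau Y\rangle_0+O(\varepsilon^3). \tag{20}
$$

The remaining correlation can be evaluated. The label path is independent of the ladder and the dial, so we condition on it. Let $\theta$ be the time spent in the hub and $I'$ the net number of ladder steps made there. Steps made elsewhere are independent of the dial and drop out. Averaging over the initial angle gives

$$
\langle\beta_0\beta_\tau Y\rangle_0=\tfrac12\big\langle b_{m(0)}b_{m(\tau)}\,(hI'-\sigma_0\theta)\cos(hI')\big\rangle_0. \tag{21}
$$

At fixed $\theta$, we have $\langle e^{shI'}\rangle=e^{\theta\Lambda(s)}$ with

$$
\Lambda(s)=\frac{2}{h^2}\Big[\cosh\big(hs+\tfrac h2\big)-\cosh\tfrac h2\Big]\;\xrightarrow[M\to\infty]{}\;s+s^2 .
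$$

Therefore

$$
\big\langle(hI'-\sigma_0\theta)\cos(hI')\big\rangle=\mathrm{Re}\Big\{\theta\,[\Lambda'(i)-\Lambda'(0)]\,e^{\theta\Lambda(i)}\Big\}\;\xrightarrow[M\to\infty]{}\;-2\chi(\theta),
$$

where $\chi(\theta)=\theta e^{-\theta}\sin\theta$. The left side is bounded in modulus by $\sqrt{2D_0\tau}$, so dominated convergence applies in Eq. (21). We arrive at

$$
\boxed{\;\mathcal T=1+\varepsilon^2r\,Q+O(\varepsilon^3)+o(1),\qquad Q=\big\langle b_{m(0)}\,b_{m(\tau)}\,\chi(\theta)\big\rangle_0\;} \tag{22}
$$

where $o(1)$ vanishes as $M\to\infty$ with the other parameters fixed.

The number $Q$ involves only the gated label process, started from the uniform distribution. Whenever $Q<0$, a sufficiently small $\varepsilon$ and a sufficiently large finite $M$ give $\mathcal T<1$.

## IV. TUR violation

### A. Controls that are not reflection positive

We arrange the labels as a star, with $n$ arms of $N$ labels attached to the hub, so that $L=1+nN$. The links of arm $a$ are numbered $j=1,\dots,N$ outward from the hub. Link $j$ has the rate $\delta\,g_{aj}(S)$, where $\delta$ is small and $g_{aj}$ is continuous with values in $[0,1]$. We set $b_m=\lambda_a$ at the tip of arm $a$ and $b_m=0$ at all other labels.

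Because $\chi(0)=0$, a path contributes to $Q$ only if it starts at a tip, visits the hub, and ends at a tip. This takes at least $2N$ jumps. A path with exactly $2N$ jumps runs straight in along an arm $a$ and straight out along an arm $a'$.

The total jump rate is $O(\delta)$, and $\tau$ has moments of all orders. Longer paths and survival factors therefore contribute only $O(\delta^{2N+1})$. Denoting the jump times by $s_1<\dots<s_{2N}$ and integrating over $\tau>s_{2N}$, we find

$$
Q=\frac{\delta^{2N}}{L}\sum_{a,a'}\lambda_a\lambda_{a'}\int ds_1\cdots ds_{2N}\;e^{-rs_{2N}}\,\chi(s_{N+1}-s_N)\,\Big\langle\prod_{j=1}^Ng_{aj}\big(S(s_{N+1-j})\big)\,g_{a'j}\big(S(s_{N+j})\big)\Big\rangle+O(\delta^{2N+1}).
$$

Use $s_1$ and the gaps between jumps as integration variables. By stationarity, the integral over $s_1$ gives $1/r$, and the time origin can be moved to $s_N$. Each of the $2N-2$ gaps within the arms gives $1/r$ times an average over an exponential time. Hence

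$$
Q=\frac{\delta^{2N}}{L\,r^{2N-1}}\int_0^\infty d\theta\;e^{-r\theta}\chi(\theta)\,\big\langle\Phi_r[S(-\,\cdot)]\;\Phi_r[S(\theta+\cdot)]\big\rangle+O(\delta^{2N+1}), \tag{23}
$$

with

$$
\Phi_r[S]=\sum_a\lambda_a\,\mathbb E_u\prod_{j=1}^Ng_{aj}\big(S(u_j)\big). \tag{24}
$$

Here $u_1=0$, and $\mathbb E_u$ averages over independent exponential gaps $u_{j+1}-u_j$ of rate $r$.

Each arm thus acts as a delay line. The inward passage reads the past of the control, and the outward passage reads its future in mirrored order. This gives our main result.

**Result 1.** *Suppose a control is not reflection positive. Then, for any $T_h>T_c$ and any $0<\eta<\eta_{\rm C}$, there is a gated heat engine with finitely many states, finite rates, positive power, and efficiency $\eta$ whose power has $\mathcal T<1$.*

*Proof.* By the Cauchy–Schwarz inequality and time-reversal invariance, $\mathcal R$ is continuous in $L^2$. Functionals of the form

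$$
\Phi[S]=\sum_{a=1}^n\lambda_a\prod_{l=1}^pf_{al}\big(S(T_l)\big),\qquad 0<T_1<\dots<T_p,
$$

with continuous $f_{al}$ taking values in $[0,1]$, are dense among the square-integrable functionals of the future. We may therefore choose one with $\mathcal R[\Phi]<0$.

For large $r$, take $N=\lceil rT_p\rceil$. Set $g_{aj}=f_{al}$ when $j=\lceil rT_l\rceil$, and $g_{aj}=1$ for all other $j$. The time $u_{\lceil rT_l\rceil}$ converges to $T_l$ in probability as $r\to\infty$.

Now substitute $\theta=\zeta/r$ in Eq. (23). Since $S$ is continuous in probability and the $f_{al}$ are bounded and continuous, the correlation in the integrand converges to $\mathcal R[\Phi]$ at each $\zeta$. It is also bounded by $(\sum_a|\lambda_a|)^2$. Moreover, $r^2\chi(\zeta/r)\to\zeta^2$ and $|r^2\chi(\zeta/r)|\le\zeta^2$. Dominated convergence gives

$$
\lim_{r\to\infty}r^3\int_0^\infty d\theta\;e^{-r\theta}\chi(\theta)\,\big\langle\Phi_r[S(-\,\cdot)]\,\Phi_r[S(\theta+\cdot)]\big\rangle=2\,\mathcal R[\Phi]<0. \tag{25}
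$$

We fix the parameters in order. Choose $r$ so that the integral in Eq. (23) is negative, and then $\delta$ so that $Q<0$. Next choose $\varepsilon$, and finally $M$, so that Eq. (22) gives $\mathcal T<1$. For these choices $\sigma$ is close to $1$, so the power $\eta q\sigma$ is positive. Section II C supplies the required temperatures and efficiency. $\square$

### B. Exact criterion for Gaussian and renewal controls

Call a control *relaxational* if it is a limit, in finite-dimensional distributions, of processes $S_n=f_n(Z_n)$, where each $Z_n$ is a stationary irreducible finite Markov chain in detailed balance.

Under a relaxational control, every current of every gated engine obeys the TUR. The idea is the known one of including a Markovian control in the state space [12]. We use the finite-time TUR [14]: in a stationary irreducible finite Markov jump process with local detailed balance, every current satisfies $\sigma t\,\mathrm{Var}[J(t)]\ge2\langle J(t)\rangle^2$ for all $t$.

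This theorem applies to $Z_n$ and the engine taken together. The jumps of $Z_n$ add only a boundary term to the entropy flow, so $\sigma$ is the mean rate of $\Sigma$.

To pass to the limit, start the engine in a fixed state at time $-t_0$. The first two moments of its currents on $[0,t]$ are given by Dyson series. Each term is a time integral of an averaged product of finitely many bounded rates. The terms converge as $n\to\infty$, and the series converge uniformly in $n$. Replacing $-t_0$ by $-\infty$ changes the moments by an amount exponentially small in $t_0$, uniformly in the control.

The finite-time inequality therefore holds for $S$, and so does Eq. (1), with a lower limit if necessary. Together with Result 1, this proves

$$
\text{relaxational}\;\Longrightarrow\;\text{TUR for all gated engines}\;\Longrightarrow\;\text{reflection positive}. \tag{26}
$$

For two standard classes of controls, the chain of implications closes.

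**Result 2.** *(a) Let $S$ be a scalar Gaussian control with covariance $C(t)$. All gated engines obey the TUR if and only if $C$ is completely monotone, that is,*

$$
C(t)=\int_{[0,\infty)}e^{-\nu|t|}\rho(d\nu)\quad\text{with }\rho\ge0. \tag{27}
$$

*(b) Let $S=\pm1$ be a control that switches at the events of a stationary renewal process. All gated engines obey the TUR if and only if the waiting-time distribution is a mixture of exponentials.*

*Proof.* We use the Bernstein–Widder theorem [15]. It states that a bounded continuous function $f$ on $[0,\infty)$, for which all matrices $f(t_i+t_j)$ are positive semidefinite, is the Laplace transform of a finite positive measure on $[0,\infty)$.

(a) If the TUR holds, then $S$ is reflection positive by Eq. (26). Taking $\Phi=\sum_i\lambda_i[S(t_i)-\langle S\rangle]$ gives $\sum_{ij}\lambda_i\lambda_jC(t_i+t_j)\ge0$, which implies Eq. (27). This step is the classical description of reflection-positive Gaussian processes [16].

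Conversely, approximate $\rho$ weakly by finitely many atoms of uniformly small weights $\rho_i$ at rates $\nu_i>0$. Attach to each atom an independent two-state chain with values $\pm\sqrt{\rho_i}$ and flip rate $\nu_i/2$. The sum of these chains has covariance $\sum_i\rho_ie^{-\nu_i|t|}$. By Lindeberg's theorem, it converges to $S-\langle S\rangle$ in finite-dimensional distributions. Thus $S$ is relaxational.

(b) Let $\Psi(t)$ be the survival function of the waiting time and $\mu$ its mean. The probability of no switch in an interval of length $t$ is $p_0(t)=\mu^{-1}\int_t^\infty\Psi$. Take $\Phi=\sum_i\lambda_i\mathbf 1\{\text{no switch in }[0,t_i]\}$. Reflection positivity gives $\sum_{ij}\lambda_i\lambda_jp_0(t_i+t_j)\ge0$. Hence $p_0$ is a Laplace transform, and $\Psi=-\mu p_0'$ is a mixture of exponentials.

Conversely, suppose $\Psi(t)=\sum_i\rho_ie^{-\nu_it}$ is a finite mixture. Consider the chain that jumps from $(\pm,i)$ to $(\mp,j)$ at rate $\nu_i\rho_j$. It satisfies detailed balance with weights $\rho_i/\nu_i$, and its sign is $S$. A general mixture is a weak limit of finite mixtures with converging means, and the stationary renewal processes then converge as well. $\square$

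For renewal switching, the Fano factor $x$ is half the squared coefficient of variation of the waiting time. A mixture of exponentials has a nonincreasing density. Any renewal control whose waiting-time density rises initially therefore permits a violation, however large $x$ is. The threshold $x=1/3$ belongs to the particular engine of Refs. [4,10].

### C. Inertial controls at any damping

A moving coordinate has opposite displacements toward the near future and toward the near past. If a component of $S$ has a nonzero mean-square derivative, the choice $\Phi=S(t)-S(0)$ gives

$$
\lim_{t\to0}t^{-2}\,\mathcal R[\Phi]=-\langle\dot S^2\rangle<0. \tag{28}
$$

Result 1 therefore applies to every such control, whatever the potential, friction, or number of particles that generates it.

Five labels suffice in this case. Let $g$ be continuous with values in $[0,1]$, and suppose $g(S(t))$ has a nonzero mean-square derivative $\dot g$. Take two arms of length two, with

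$$
(g_{11},g_{12})=(g,1),\qquad (g_{21},g_{22})=(1,g),\qquad \lambda_1=-\lambda_2=1.
$$

Then $\Phi_r=g(S(0))-\mathbb E_u\,g(S(u_2))$. As $r\to\infty$ with $\theta=\zeta/r$, the variables $r\Phi_r[S(\theta+\cdot)]$ and $r\Phi_r[S(-\,\cdot)]$ converge in $L^2$ to $-\dot g(0)$ and $+\dot g(0)$. Their norms are bounded by $\|\dot g\|$. Equation (23) gives

$$
\lim_{r\to\infty}\lim_{\delta\to0}\;r^8\delta^{-4}\,Q=-\tfrac25\langle\dot g^2\rangle. \tag{29}
$$

For the harmonic oscillator, one might expect the violation to fade as the motion becomes overdamped. It persists if the gate resolves the mean free path.

**Result 3.** *For every $\gamma_1>0$ there is a $\kappa>0$ with the following property. For each $\gamma\ge\gamma_1$, each $T_h>T_c$, and each $0<\eta<\eta_{\rm C}$, some heat engine with efficiency $\eta$, gated by the position of the oscillator (5), has $\mathcal T\le1-\kappa$.*

*Proof.* First consider a compact range of $\gamma$, and take $g=(1+\cos S)/2$. At each $\gamma$, Eq. (29) provides $r$ and $\delta$ with $Q<0$. The Dyson series for $Q$ is continuous in $\gamma$, and $\int\alpha$ is locally bounded. Equation (22) thus gives a uniform gap on a neighborhood of that $\gamma$. Finitely many neighborhoods cover the range.

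For large $\gamma$, measure time in units of $1/\gamma$ and put $z=\gamma S$ and $\omega=1/\gamma$. This does not change $\mathcal T$, and the oscillator becomes

$$
\dot z=v,\qquad \dot v=-\omega^2z-v+\sqrt2\,\xi. \tag{30}
$$

We use the angle $z \bmod 2\pi$ as the control, with $g=(1+\cos z)/2$, and compare it with a free particle on a ring ($\omega=0$). We need convergence of $Q$ and a uniform bound on $\int\alpha$. Below, $c>0$ and the constants implied by $\lesssim$ are independent of sufficiently small $\omega$.

*Convergence of $Q$.* Let $|f|\le1$ depend on the angle during $[0,\ell]$. Let $\psi(z,v)$ and $\psi_0(z,v)$ be its conditional means given the initial point, for the oscillator and for the free particle. By Girsanov's theorem, the relative entropy of the two path laws, averaged over the stationary initial point, is $\omega^4\langle z^2\rangle\ell/4=\omega^2\ell/4$. Pinsker's inequality gives

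$$
\|\psi-\psi_0\|^2\le\omega^2\ell/2. \tag{31}
$$

The stationary angle becomes uniform as $\omega\to0$. The law of the control on any finite interval therefore converges in total variation, and $Q$ converges to its free-particle value. For the free particle, $\langle\dot g^2\rangle=1/8$. By Eq. (29), we can fix $r$ and $\delta$ so that this limiting value is negative.

*Uniform memory bound.* The relaxation rates satisfy $\nu_1+\nu_2=1$ and $\nu_1\nu_2=\omega^2$, so $\omega^2\le\nu_1\le2\omega^2$. In the normalized variables $(\omega z,v)$,

$$
e^{\mathsf Au}=\begin{pmatrix}K+K'&\omega K\\-\omega K&K'\end{pmatrix},\qquad K(u)=\frac{e^{-\nu_1u}-e^{-\nu_2u}}{\nu_2-\nu_1}.
$$

In particular, $\|e^{\mathsf Au}\|\lesssim e^{-\omega^2u}$.

Let $u_0\le u\le\omega^{-2}$, with $u_0$ a sufficiently large constant. Given the initial point, $v(u)$ is Gaussian. Its conditional mean has root mean square $\varrho\lesssim\omega+e^{-u/2}$, and its conditional variance is $1-\varrho^2\ge1/2$. Its total variation distance from the Maxwell distribution therefore has root mean square $\lesssim\varrho$.

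Given also $v(u)$, the position $z(u)$ is Gaussian with variance

$$
2\int_0^uK(s)^2\,ds-\frac{K(u)^4}{1-\varrho^2}\ge cu,
$$

because $K$ is bounded above, and is bounded below by a positive constant on $[1,\omega^{-2}]$. By the Fourier series of the wrapped Gaussian, the angle is then uniform up to a total variation error $\lesssim e^{-cu}$.

Since $\psi_0$ is bounded and periodic in $z$, these two estimates give

$$
\|P_u\psi_0-\langle\psi_0\rangle\|\lesssim e^{-cu}+\omega .
$$

For $u<u_0$ this bound is trivial. For $u>\omega^{-2}$, apply it at time $\omega^{-2}$ and use Eq. (6) for the remaining time. The difference $\psi-\psi_0$ is controlled by Eqs. (6) and (31). For all $u\ge0$, we obtain

$$
\|P_u\psi-\langle\psi\rangle\|\lesssim\sqrt{1+\ell}\,\big(e^{-cu}+\omega e^{-\omega^2u}\big). \tag{32}
$$

Now take two intervals separated by $u$ and condition on $(z,v)$ at the midpoint of the gap. The Markov property makes the two intervals conditionally independent. Equation (32) applies to the later one directly and to the earlier one by time reversal. The Cauchy–Schwarz inequality yields Eq. (4) with

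$$
\alpha(u)\lesssim e^{-cu}+\omega^2e^{-\omega^2u}. \tag{33}
$$

Its integral is bounded independently of $\omega$.

The remainder in Eq. (22) is therefore uniform, while $Q$ stays below a negative constant. A single $\varepsilon$, followed by a sufficiently large $M$, gives a uniform gap for all large $\gamma$. $\square$

Result 3 is consistent with the overdamped TUR, which concerns the limit of strong friction at a fixed engine. Here the gate narrows with the mean free path, and the engine's rates grow with the momentum relaxation rate.

## V. Conclusions

For engines gated by an equilibrium signal with finite memory, the TUR can be violated whenever the signal fails to be reflection positive. For Gaussian and renewal controls, this is the only way a violation can arise. The criterion answers the question of Ref. [10] for these classes and applies at arbitrary bath temperatures and efficiencies below Carnot, without time-scale separation.

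Coherent oscillations are not needed. Any coordinate with a velocity and finite memory suffices, and for the harmonic oscillator the accessible range grows from $\gamma\lesssim0.981$ to all dampings. Regular oscillations remain the known route to strong violations in this class. The gaps certified by our proof are small and have not been optimized, and we do not improve the scaling of Eq. (3) at weak damping.

Two questions remain open. The first is the smallest attainable $\mathcal T$ at a given damping, including its limit for $\gamma\to\infty$, which Result 3 bounds away from one. The second is whether reflection positivity guarantees the TUR for general controls, or whether more elaborate engines can detect a stronger condition.
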